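# Exact Values of Mutual Information Games in Noisy Fading Multi-user Channels with Correlated Jamming

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the zero-sum mutual information game between $K$ users and a correlated jammer in a fading AWGN channel whose state is known to all parties. Shafiee and Ulukus found the max-min power allocation, and showed that the game can lack a solution, for a noiseless receiver and a jammer that knows the user signals exactly. We remove both restrictions. For every noise level and every linear Gaussian eavesdropping channel, we determine the max-min value and, under continuous fading, the min-max value and a necessary and sufficient condition for a solution. With complete information, both power allocations have closed forms, and a solution exists exactly when the fading avoids an explicit interval. Under Rayleigh fading it never does. Nevertheless, the two values always differ by at most $1/(2e)$ nats, and this constant is best possible. Against $d$ eavesdropping antennas under continuous fading, $d+1$ simultaneously active users are sufficient and sometimes necessary. For a single user, the max-min value is the randomized coding capacity.

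## 1 Introduction

A correlated jammer observes the user signals, perfectly or in noise, and can spend its power on cancelling them. The resulting mutual information game was solved for a single-user AWGN channel in [1], and for a MIMO fading channel without channel state information (CSI) at the transmitter in [2]. In [3], Shafiee and Ulukus prove that Gaussian signalling and linear jamming solve the non-fading two user game. They also solve the fading game when the transmitters lack CSI or the jammer is uncorrelated. In the remaining case, correlated jamming with CSI, they take a jammer with complete information and show that one user transmits at a time. They then set the receiver noise to zero, because the jammer's best response otherwise has no convenient closed form. Under that assumption they derive the max-min allocation and show that a solution need not exist [3, Section 4.3].

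The later work that we know of treats either power allocation or correlation. Power allocation against uncorrelated jammers is studied in [4] for outage probability, in [5] for coding capacity, and in [6] for parallel channels. Coding theorems for an eavesdropping jammer are proved in [7, 8] for one user without fading. A related allocation problem, with distortion constraints, is the watermarking game of [9].

In this paper, we treat correlated jamming with CSI for any number of users, any noise level and any linear Gaussian eavesdropping channel. We start with a non-fading channel in which power has a price. Solving both players' optimality conditions together avoids the best response computation that forced the noiseless assumption in [3].

We then turn to fading. We find the max-min value (24) and the min-max value (26), and determine when they coincide. We show that a jammer with constant power is within $1/(2e)$ nats of its best response to every user allocation, which gives the sharp bound (29) on the gap between the values. We also show that one-user-at-a-time scheduling can fail completely against an eavesdropper, and we extend the coding theorem of [7] to fading channels with CSI.

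Logarithms are natural, and $\log^+u=\log\max(u,1)$.

## 2 System Model

The receiver observes

$$Y=a^TX+\sqrt\gamma J+N,\qquad a=(\sqrt{h_1},\dots,\sqrt{h_K})^T \tag{1}$$

where $X$ is the vector of zero-mean user signals, $J$ is the jamming signal, and $N\sim\mathcal N(0,\sigma^2)$ with $\sigma^2>0$. The jammer observes

$$Y_e=GX+N_e\in\mathbb R^d,\qquad N_e\sim\mathcal N(0,\Sigma) \tag{2}$$

where $\Sigma$ may be singular. Complete information is the case $G=I$, $\Sigma=0$. The eavesdropper of [3] has $d=1$ and $G=(\sqrt{g_1},\dots,\sqrt{g_K})$.

The state $\omega=(h_1,\dots,h_K,\gamma,G,\Sigma)$ is random and known to everyone. We assume $h_i>0$, $\gamma>0$ and $E[\log(1+h_i)]<\infty$. We call the fading *continuous* if the law of $\omega$ has no atoms. The signal $J$ is any function of $\omega$, $Y_e$ and a private standard Gaussian variable $U$. Given the state, $X_1,\dots,X_K,N,N_e,U$ are independent.

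The players choose nonnegative power allocations $p(\omega)=(p_1(\omega),\dots,p_K(\omega))$ and $j(\omega)$, subject to positive budgets

$$E[p_i]\le P_i,\qquad E[j]\le P_J \tag{3}$$

As in [3], the sub-game with payoff $I(X;Y)$ is played at each state with the allocated powers. We denote its value by $c(p,j)$, and define

$$C(p,j)=E[c(p(\omega),j(\omega))],\qquad \underline V=\sup_p\inf_jC,\qquad \overline V=\inf_j\sup_pC \tag{4}$$

A *solution* is a saddle point of $C$. Optimizers at individual states are always chosen measurably in $\omega$, as the standard selection theorems allow.

## 3 Priced Jamming in Non-fading Multi-user AWGN Channels

In this section, the state is fixed. We write $T=\sqrt\gamma J$ and $S=\sum_ih_ip_i$.

### 3.1 The Jammer's Best Response

We first recall why Gaussian signalling and linear jamming solve the sub-game [1, 3], in a form that covers (2). A linear jammer is

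$$T=-r^TY_e+\sqrt s\,U,\qquad r\in\mathbb R^d,\ s\ge0 \tag{5}$$

With it we associate

$$b=G^Tr,\qquad v=\sigma^2+r^T\Sigma r+s,\qquad y=v+\sum_i(a_i-b_i)^2p_i \tag{6}$$

Then $E[T^2]=\sum_ib_i^2p_i+v-\sigma^2$, and the output is $Y_0=(a-b)^TX$ plus independent Gaussian noise of variance $v$. Gaussian signalling is therefore the users' best reply, and it yields $\frac12\log(y/v)$.

Now let the users be Gaussian. A linear jammer $T^*$ with output $Y^*$ has information density

$$\imath(X,Y)=\frac12\left[\log\frac yv+\frac{Y^2}{y}-\frac{(Y-Y_0)^2}{v}\right] \tag{7}$$

The output $Y$ of any jammer satisfies the auxiliary channel bound (see, e.g., [10])

$$I(X;Y)\ge E[\imath(X,Y)] \tag{8}$$

because the difference is the mean divergence between the posterior laws of $X$ under the two jammers.

Given $T$, let $T^*$ be its linear projection on $Y_e$, plus the multiple of $U$ that restores its power. We have $E[XT]=E[E[X|Y_e]T]$, and $E[X|Y_e]$ is linear in $Y_e$. So $(X,Y)$ and $(X,Y^*)$ have equal second moments, and (8) gives $I(X;Y)\ge I(X;Y^*)$. Hence $c(p,j)$ is the minimum of $\frac12\log(y/v)$ over linear jammers with $E[J^2]\le j$. In particular, $\underline V$ is also the max-min value over all signalling and jamming strategies.

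This minimum is attained, since the jammers form a compact subset of $L^2$ on which $y$ and $v$ are continuous. As a function of $j$, $c$ is nonincreasing, continuous at zero, and tends to zero at infinity. It is convex, since jammers can be mixed and mutual information is convex in the channel. Moreover,

$$\log^+\frac{S}{\sigma^2+\gamma j}\le2c(p,j)\le\log\left(1+\frac S{\sigma^2}\right) \tag{9}$$

For the lower bound, put $B=\sum_ib_i^2p_i$. The triangle and Cauchy–Schwarz inequalities give $S\le(\sqrt{y-v}+\sqrt B)^2\le(y/v)(v+B)$, and $v+B\le\sigma^2+\gamma j$.

Next, charge the jammer $1/\theta$ per unit of power, and put $t=\gamma\theta$. Define

$$F_\theta(p)=\min_{j\ge0}\left[2c(p,j)+\frac j\theta\right]=\min_{r,s}L,\qquad L=\log\frac yv+\frac{E[T^2]}t \tag{10}$$

For fixed $(r,s)$, $L$ is continuous, concave and nondecreasing in $p$. Thus $F_\theta$ is upper semicontinuous, concave and nondecreasing, with $F_\theta(0)=0$. It is continuous, because $p'\ge(1-\epsilon)p$ for all $p'$ near $p$, and then $F_\theta(p')\ge(1-\epsilon)F_\theta(p)$.

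It follows that $2c=\sup_\theta(F_\theta-j/\theta)$ is lower semicontinuous in $p$. It is also upper semicontinuous: for $j>0$ it is an infimum over linear jammers of power strictly below $j$, which is an open condition on $p$, and for $j=0$ it equals the upper bound in (9).

Although $L$ need not be convex in $(r,s)$, we show the following. *A linear jammer satisfying the first order conditions for $L$ minimizes $2I(X;Y)+E[J^2]/\theta$ over all jammers. All minimizers have the same power $j_\theta(p)$, and*

$$j_\theta(p)\le\theta \tag{11}$$

For a linear jammer $T^*$, put

$$\xi=\frac{Y^*-Y_0}{v}-\frac{Y^*}{y},\qquad \Xi=\frac{T^*}t-\xi,\qquad \kappa=\frac1t+\frac1y-\frac1v$$

Differentiation gives $\nabla_rL=-2E[\Xi Y_e]$ and $\partial_sL=\kappa$. The first order conditions are therefore $E[\Xi Y_e]=0$, $\kappa\ge0$ and $\kappa s=0$. Also $E[\Xi U]=\kappa\sqrt s=0$. So the zero-mean Gaussian variable $\Xi$ is independent of $(Y_e,U)$, and hence of every jamming signal. For any jammer $T=T^*+\Delta$, expanding the squares gives

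$$2\imath(X,Y)+\frac{T^2}t=2\imath(X,Y^*)+\frac{T^{*2}}t+2\Delta\Xi+\kappa\Delta^2 \tag{12}$$

Taking expectations and using (8) proves that $T^*$ is optimal.

Suppose that $T$ is optimal too. If $\kappa>0$, then $\Delta=0$. If $\kappa=0$, then $y>v$, so $\beta=E[XY^*]/y\ne0$. Equality in (8) forces $X$ given $Y$ to have mean $\beta Y$ and the same covariance as under $T^*$. Computing $E[XX^T]$ in both ways gives $E[Y^2]=y$, and then $E[XY]=\beta y$. These moments determine $E[T^2]=E[(Y-a^TX)^2]-\sigma^2$.

Finally, $E[\xi^2]=1/v-1/y\le1/t$, and $E[\Xi T^*]=0$. Therefore

$$E[T^{*2}]/t=E[\xi T^*]\le\sqrt{E[T^{*2}]/t}$$

which proves (11).

### 3.2 User Powers under Eavesdropping Information

Now charge user $i$ the price $1/w_i$, where $0<w_i<\infty$. Write $\|p\|_w=\sum_ip_i/w_i$ and $x=\max_iw_ih_i$. Define

$$\phi=\max_{p\ge0}\left[F_\theta(p)-\|p\|_w\right] \tag{13}$$

and let $\mathcal M$ be the set of maximizers, which is compact by (9). We show that *$\phi$ is the value of the program*

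$$\begin{aligned}\min_{r,\ s\ge0,\ \eta>0}\quad&\log\frac\eta v+\frac v\eta-1+\frac{v-\sigma^2}t\\ \text{s.t.}\quad&\frac{(a_i-b_i)^2}\eta+\frac{b_i^2}t\le\frac1{w_i},\quad i=1,\dots,K\end{aligned} \tag{14}$$

*and $\mathcal M$ is the set of Karush-Kuhn-Tucker (KKT) multipliers at any one of its minimizers.*

On a sublevel set of the feasible region, $v$, $b$, $\eta$ and $1/\eta$ are bounded. So is $r$, if we take it orthogonal to $\ker G^T\cap\ker\Sigma$. Hence a minimizer $(r,s,\eta)$ exists. Call the minimum $m$.

Let $\Lambda(p;r,s,\eta)$ be the objective of (14) plus the sum over $i$ of $p_i$ times the left side of constraint $i$. Then $L=\min_\eta\Lambda$, and the only stationary point in $\eta$ is $\eta=y$. At our minimizer, every $p\ge0$ satisfies

$$F_\theta(p)\le\Lambda(p;r,s,\eta)\le m+\|p\|_w \tag{15}$$

The constraints are convex, and strictly feasible at $r=0$ with $\eta$ large, so a KKT multiplier $p\ge0$ exists. For this $p$, stationarity gives $\eta=y$, and then $(r,s)$ satisfies the first order conditions for $L$. By Section 3.1, the first inequality in (15) is tight. By complementary slackness, so is the second. Thus $\phi=m$ and $p\in\mathcal M$.

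Conversely, any $p\in\mathcal M$ makes both inequalities tight. Then $(r,s,\eta)$ minimizes $\Lambda(p;\cdot)$ and complementary slackness holds, so $p$ is a multiplier. This completes the proof.

Taking $r=0$, $\eta=\max(x,\sigma^2)$ and either $v=\eta$ or $v=\sigma^2$ in (14) gives

$$0\le\phi\le\min\{x/t,\ \log^+(x/\sigma^2)\} \tag{16}$$

For the opposite order of play, define

$$\pi(j)=\max_{p\ge0}\left[2c(p,j)-\|p\|_w\right],\qquad \bar\phi=\min_{j\ge0}\left[\pi(j)+j/\theta\right]\ge\phi \tag{17}$$

The function $\pi$ is convex, nonincreasing and lower semicontinuous, hence continuous. It lies between $0$ and $\log^+(x/\sigma^2)$, and it vanishes for $\gamma j\ge x$.

For $p\in\mathcal M$, *we have $\phi=\bar\phi$ if and only if $p$ attains $\pi(j_\theta(p))$.* The "if" part is immediate. Conversely, if $j$ attains $\bar\phi=\phi$, then

$$\phi\le2c(p,j)-\|p\|_w+j/\theta\le\pi(j)+j/\theta=\phi$$

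so $j=j_\theta(p)$ and $p$ attains $\pi(j)$.

### 3.3 User Powers under Complete Information

Here $b$ is unrestricted and $v=\sigma^2+s$. The left side of constraint $i$ in (14) has minimum $h_i/(\eta+t)$, at $b_i=a_it/(\eta+t)$. The constraints therefore reduce to $\eta\ge x-t$.

If $x\le t+\sigma^2$, then $\eta=v=\sigma^2$ is optimal, and $y=\eta$ forces $p=0$. Otherwise, the best $v$ is $\max\{\sigma^2,\eta t/(\eta+t)\}<\eta$. The objective increases with $\eta$ there, so $\eta=x-t$ and $b=(t/x)a$. The tight constraints are those with $w_ih_i=x$, and $y=\eta$ reads $S=x^2(\eta-v)/\eta^2$.

Hence *only users with $w_ih_i=x$ transmit, and the received powers $S$ and $z=\gamma j$ are*

$$(S^*,z^*)(x,t)=\begin{cases}(0,0)&\text{if }x\le t+\sigma^2\\[1mm] \dfrac{x-t-\sigma^2}{(x-t)^2}\,(x^2,\ t^2)&\text{if }x>t+\sigma^2,\ t(x-t)\le\sigma^2x\\[2mm] (x,\ t-\sigma^2)&\text{if }t(x-t)>\sigma^2x\end{cases} \tag{18}$$

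In the last two cases the jammer cancels the fraction $t/x$ of the signal amplitude. It adds noise only in the last.

We next find the states at which the order of play matters. Define

$$\tau(y)=\begin{cases}\dfrac{y\,(y\log y-y+1)}{y-1}&1<y\le e\\[2mm] \dfrac y{e-1}&y\ge e\end{cases}\qquad\quad \chi(t)=t+\sigma^2\,\tau^{-1}(t/\sigma^2) \tag{19}$$

The ratio $(y\log y-y+1)/(y-1)$ is a chord slope of a strictly convex function, so $\tau$ increases continuously from $0$ to $\infty$. Thus $\chi$ increases continuously from $\sigma^2$ to $\infty$. It satisfies $\chi(t)>t+\sigma^2$, and $\chi(t)=et$ for $t\ge\sigma^2e/(e-1)$. We prove that

$$\phi<\bar\phi\quad\Longleftrightarrow\quad\sigma^2<x<\chi(t) \tag{20}$$

Scale the received powers so that $\sigma^2=1$. For a given $\sum_ib_i^2p_i$, the best $b$ is proportional to $a$. Optimizing its size, as in [3, Section 3.1], gives $2c=f(S,z)$, where

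$$f(S,z)=\begin{cases}0&\text{if }S\le z\\ \log\left(1+(\sqrt S-\sqrt z)^2\right)&\text{if }S>z,\ \sqrt{Sz}\le z+1\\ \log\left(S/(z+1)\right)&\text{if }\sqrt{Sz}>z+1\end{cases} \tag{21}$$

The cheapest way to deliver received power $S$ costs $S/x$. By Section 3.2, $\phi=\bar\phi$ exactly when $S^*$ maximizes $f(S,z^*)-S/x$. If $x\le t+1$, then $S^*=z^*=0$, and this holds exactly when $x\le1$.

Now let $y=x-t>1$, so that $z^*>0$. For $z>0$, $f$ is continuously differentiable in $S$. With $u=\sqrt S-\sqrt z$, the reciprocal of $\partial_Sf$ is $1+u^2+\sqrt z\,(u+1/u)$ in the second case of (21), which is strictly convex in $u$. In the third case the reciprocal is $S$. Hence $\partial_Sf$ is first zero, then strictly increasing, and then strictly decreasing.

So $f(S,z)-S/x$ starts at zero, decreases, possibly increases, and then decreases. A stationary point is therefore a global maximizer exactly when its value is nonnegative. Substituting (18) shows that $\partial_Sf(S^*,z^*)=1/x$. The condition is thus $f(S^*,z^*)\ge S^*/x$, and there are two cases.

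- If $t\le y/(y-1)$, it reads $\log y\ge(y+t)(y-1)/y^2$, that is, $t\le y(y\log y-y+1)/(y-1)$.
- If $t>y/(y-1)$, it reads $\log(x/t)\ge1$, that is, $t\le y/(e-1)$.

Both upper bounds on $t$ are below $y/(y-1)$ when $y<e$, and above it when $y>e$. The two cases therefore combine to $t\le\tau(y)$, which is $x\ge\chi(t)$. This proves (20), and shows that $f(S^*,z^*)=S^*/x$ when $x=\chi(t)$.

Finally, *the smallest minimizer of $\pi(j)+j/\theta$, for $0<\theta\le\infty$, is given by*

$$\gamma j=\begin{cases}0&\text{if }x\le\sigma^2\\ z^*\!\left(x,\ \min\{t,\chi^{-1}(x)\}\right)&\text{if }x>\sigma^2\end{cases} \tag{22}$$

For $x\le\sigma^2$ we have $\pi\equiv0$, and for $x\ge\chi(t)$ the end of Section 3.2 applies. Otherwise, put $t_0=\chi^{-1}(x)<t$ and $z_0=z^*(x,t_0)>0$. At level $t_0$, the power $z_0$ minimizes $\pi(z/\gamma)+z/t_0$, and $\pi(z_0/\gamma)=0$. So for $z<z_0$,

$$\pi(z/\gamma)\ge(z_0-z)/t_0>(z_0-z)/t$$

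Since $\pi\ge0$, no $z>z_0$ does better than $z_0$ either, and (22) follows.

## 4 Correlated Jamming in Fading Multi-user AWGN Channels

We now let the state be random. We use two facts from measure theory.

- By [11], on a probability space without atoms, given finitely many integrable vectors $q_l$ and measurable convex weights $\alpha_l$, there is a measurable index $l(\omega)$ with $E[q_{l(\omega)}]=E[\sum_l\alpha_lq_l]$.
- By [12], every $L^1$-bounded sequence has a subsequence whose Cesàro means converge almost surely.

They yield a classical allocation principle (cf. [13]). Let $u(\omega,q)$ be measurable in $\omega$ and continuous in the vector $q\ge0$, with $|u|\le u_0(\omega)+\log(1+\sum_iq_i)$ for an integrable $u_0$. Let all $Q_i>0$. If $u$ is concave in $q$, or if the fading is continuous, then

$$\sup_{E[q]\le Q}E[u]=\min_{\mu\ge0}\left\{E\left[\sup_{q\ge0}\,(u-\mu^Tq)\right]+\mu^TQ\right\} \tag{23}$$

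Indeed, "$\le$" is clear. The left side is finite, nondecreasing and concave in $Q$, by [11] in the second case. Take $\mu$ to be a supergradient, and pass the supremum inside the expectation by maximizing over increasing finite subsets of a countable dense set. This gives equality.

Consequently, for a minimizing $\mu$, every optimal $q$ maximizes $u-\mu^Tq$ almost surely, and $E[q_i]=Q_i$ whenever $\mu_i>0$. In the concave case an optimal $q$ exists: apply [12] to a maximizing sequence, use Fatou's lemma for the budget, and use uniform integrability for the objective.

When (23) is applied to the users, all $\mu_i$ are positive. This is because $c$ and $F_\theta(p)\ge2c(p,\theta)$ are unbounded in each $p_i$, by (9) and (11). We write $\mu_i=1/w_i$.

### 4.1 Max-min Power Allocation

Here the fading law is arbitrary. Call $(w,\theta,p)$ *balanced* if $p(\omega)\in\mathcal M$ almost surely, $E[p_i]=P_i$ for all $i$, and $E[j_\theta(p)]=P_J$. Its payoff is $C(p,j_\theta(p))$. We prove that

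$$\underline V=\frac12\sup_{\theta>0}\ \min_w\left\{E[\phi]+\|P\|_w-\frac{P_J}\theta\right\} \tag{24}$$

*If $\underline V>0$, then max-min allocations exist, and they are exactly the allocations in the balanced triples of largest payoff.*

Apply (23) to the jammer, with $u=-2c$. For each feasible $p$,

$$2\min_jC(p,j)=\max_{0<\theta\le\infty}\left\{E[F_\theta(p)]-P_J/\theta\right\},\qquad F_\infty=0$$

Since $F_\theta$ is concave, (23) also gives

$$W(\theta):=\max_pE[F_\theta(p)]=\min_w\left\{E[\phi]+\|P\|_w\right\}$$

Exchanging the suprema over $p$ and $\theta$ proves (24).

The function $W$ is bounded. It is continuous, because $W$ is nonincreasing and $\theta W$ is nondecreasing. By (16) and dominated convergence, $\limsup_{\theta\to\infty}W\le\|P\|_w$ for every $w$, so $W\to0$. If $\underline V>0$, then $W(\theta)-P_J/\theta$ therefore attains its supremum, and a maximizer of $E[F_\theta]$ at that $\theta$ is max-min.

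Let $p$ be any max-min allocation, and let $\theta$ be the jammer's level against it. Then $\theta<\infty$, the best response is $j_\theta(p)$, and it uses the whole budget. Also, $p$ attains $W(\theta)$, so (23) supplies $w$ for which $(w,\theta,p)$ is balanced. Conversely, in every balanced triple $j_\theta(p)$ is a best response, so the payoff equals $\min_jC(p,j)\le\underline V$. This completes the proof.

With complete information, the jammer can force zero rate exactly when $E[S/\gamma]\le P_J$. So $\underline V>0$ exactly when $\sum_iP_i\operatorname{ess\,sup}(h_i/\gamma)>P_J$. *In that case the max-min allocation and the jammer's response are given by (18), and*

$$\underline V=\frac12E\left[\log^+\min\left\{\frac{x-t}{\sigma^2},\ \frac xt\right\}\right],\qquad x=\max_iw_ih_i,\quad t=\gamma\theta \tag{25}$$

*for the best balanced levels $(w,\theta)$.* Putting $\sigma^2=0$ in (18) recovers the on-off allocation of [3]. Putting $t=0$ recovers the multi-user waterfilling of [14].

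The comparison among balanced levels cannot be omitted. Let $K=\gamma=\sigma^2=1$, and let $h_1$ be $1$ or $100$ with equal probability. Define the budgets by $(w,\theta)=(1.6,0.5)$, which gives $P_1\approx0.9033$ and $P_J\approx0.0111$. Then $(2P_1,1+2P_J)$ is balanced as well. The two payoffs are $\frac14\log175.45$ and approximately $\frac14\log176.73$.

### 4.2 The Number of Active Users

Assume continuous fading. We show that *some max-min allocation has at most $d+1$ active users at each state, and $d+1$ cannot be replaced by $d$.*

We may assume $\underline V>0$. By Section 3.2, $\mathcal M$ consists of the nonnegative vectors supported on the tight constraints of (14) that satisfy $\nabla_r\Lambda=0$ and $\partial_\eta\Lambda=0$. These are $d+1$ affine equations in $p$. So $\mathcal M$ is a polytope with at most $2^K$ vertices, each having at most $d+1$ nonzero entries. The vertices are integrable, since $\|p\|_w\le F_\theta(p)\le\log(1+x/\sigma^2)+\log(1+\|p\|_w)$ on $\mathcal M$.

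Take an optimal balanced triple. By [11], we can replace $p(\omega)$ by a vertex without changing $E[p]$. This preserves $E[F_\theta(p)]=E[\phi]+\|P\|_w$, so the new allocation still guarantees $\underline V$.

For sharpness, take $K=d+1$, $\Sigma=0$, $\gamma=1$ and $\sum_iP_i\le P_J$. Let $(h_1,\dots,h_K,G)$ have a density, with all $h_i\le1$. Almost surely, any $d$ columns of $G$ are independent, and $a$ is outside the range of $G^T$. If at most $d$ users are active, the jammer recovers their signals and can afford to cancel them, so the rate is zero. If $p_i\equiv P_i$, then $y>v$ for every linear jammer, so $c>0$ for every $j$. The jammer's minimum is attained, and hence $\underline V>0$.

### 4.3 Min-max Power Allocation

Assume continuous fading, and put $\bar\phi=0$ at $\theta=\infty$. We show that

$$\overline V=\frac12\min_w\ \max_{0<\theta\le\infty}\left\{E[\bar\phi]+\|P\|_w-\frac{P_J}\theta\right\} \tag{26}$$

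*With complete information, (22) at the optimal $(w,\theta)$ is a min-max allocation.*

A min-max allocation exists by [12], since each $C(p,\cdot)$ is convex and is continuous under almost sure convergence. Two applications of (23) give

$$2\sup_pC(p,j)=\min_w\{E[\pi(j)]+\|P\|_w\},\qquad \min_jE[\pi(j)]=\max_\theta\{E[\bar\phi]-P_J/\theta\}$$

Exchanging the minima over $j$ and $w$ proves (26). For the optimal $w$, any feasible minimizer of $E[\pi(j)]$ is min-max, and it minimizes $\pi(j)+j/\theta$ almost surely. For $\theta<\infty$, the proof of (22) shows that this pointwise minimizer is unique. For $\theta=\infty$, lowering $j$ to (22) leaves $\pi=0$ unchanged. This completes the proof.

Thus, on the states in (20), a jammer who moves first spends just enough power to make transmission unprofitable.

### 4.4 Existence of a Solution

Assume continuous fading. We show that *the game has a solution if and only if some balanced triple satisfies $\phi=\bar\phi$ almost surely. With complete information, this condition is*

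$$\Pr\left\{\sigma^2<\max_iw_ih_i<\chi(\gamma\theta)\right\}=0 \tag{27}$$

Given such a triple, Section 3.2 shows that $(p,j_\theta(p))$ is a saddle point of $2c-\|p\|_w+j/\theta$ at almost every state. All budgets are tight, so taking expectations gives a saddle point of $C$.

Conversely, let $(p,j)$ be a solution. Applying (23) to each side gives $w$ and $\theta\le\infty$ such that $(p,j)$ is almost surely a saddle point of the same function, with $E[p_i]=P_i$. If $\theta=\infty$, then $c=0$ almost surely. The users' optimality then forces $p=0$, a contradiction. So $\theta<\infty$ and $E[j]=P_J$. The pointwise saddle property gives $p\in\mathcal M$, $j=j_\theta(p)$ and $\phi=\bar\phi$. Condition (27) follows from (20), which completes the proof.

With complete information and gains that have a joint density, (27) also characterizes Nash equilibria in which users may deviate only one at a time. Indeed, (23) gives each user a level $w_i$. The first order conditions then silence everyone except the almost surely unique maximizer of $w_ih_i$. That user delivers received power most cheaply, so its best response is also the joint best response.

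Both outcomes occur. Take complete information, $K=\gamma=1$, $P_J\ge\sigma^2/(e-1)$ and $h_1P_1\ge e(P_J+\sigma^2)$ almost surely. Then $w=P_1$, $\theta=P_J+\sigma^2$ is balanced and satisfies (27), so constant powers solve the game.

On the other hand, *there is no solution, for any budgets and noise levels, in either of the following cases:*

1. *The jammer has complete information and, given $\gamma$, the gains $(h_i)$ have a positive density on $(0,\infty)^K$.*
2. *The jammer is the eavesdropper of [3], with fixed noise variance, and, given $\gamma$, the gains $(h_i,g_i)$ have a positive density on $(0,\infty)^{2K}$.*

Independent Rayleigh fading satisfies these hypotheses. The first case is immediate from (27).

For the second, fix $w$, $\theta$ and $\gamma$. Consider the states with $\sigma^2+t/2<w_1h_1<\sigma^2+t$, and with $w_ih_i<\sigma^2/2$ and $g_i<1$ for $i\ge2$. In (14), choose

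$$r=\frac{a_1t}{(\sigma^2+t)\sqrt{g_1}},\qquad s=0,\qquad \eta=v$$

The left side of the first constraint is at most $h_1/(\sigma^2+t)<1/w_1$. As $g_1\to\infty$, we have $r\to0$ uniformly, so the other constraints eventually hold and $\phi\to0$.

However, $\bar\phi$ is at least its complete information value. That value is nondecreasing in $x$, and it is positive at $x=\sigma^2+t/2$ by (20). Hence $\phi<\bar\phi$ with positive probability, and there is no solution. Both values in (4) are attained, so $\underline V<\overline V$ in the two cases.

### 4.5 The Gap between the Two Values

Here the fading law and the eavesdropping channel are arbitrary. Let $j_0\equiv P_J$ be the constant allocation. We show that *every feasible user allocation satisfies*

$$C(p,j_0)\le\min_jC(p,j)+\frac1{2e} \tag{28}$$

*Consequently,*

$$0\le\overline V-\underline V\le\frac1{2e} \tag{29}$$

*and the constant cannot be lowered.*

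Fix a state. Suppose that $-\lambda<0$ is a subgradient of $2c(p,\cdot)$ at $j>0$. Then $j$ minimizes $2c+\lambda j$, so $j\le1/\lambda$ by (11). The slope of $2c$ is thus at least $-1/j$. Integrating, and using that $c$ is nonincreasing, we obtain for all $j\ge0$

$$2c(p,P_J)-2c(p,j)\le\log^+\frac j{P_J}\le\frac j{eP_J}$$

Taking expectations proves (28), and maximizing over $p$ proves (29).

For sharpness, take complete information, $K=\gamma=P_1=P_J=1$, $\sigma^2=\epsilon$, and $h_1$ uniform on $[1-\epsilon,1]$. Then $\underline V=0$ by Section 4.1. Given any feasible $j$, choose an event $A$ of probability $1/e$ on which $j$ is smallest, so that $E[j|A]\le1$. Let the user transmit with power $e$ on $A$ only. By (9) and Jensen's inequality,

$$\overline V\ge\frac1{2e}\log\frac{(1-\epsilon)e}{1+\epsilon}$$

which tends to $1/(2e)$ as $\epsilon\to0$.

The constant is about $0.265$ bits. It also arises in a different comparison, that of white and waterfilling inputs [15].

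### 4.6 The Single-user Coding Capacity

Let $K=1$, and consider $n$ independent channel uses whose states are known to everyone in advance. The encoder and decoder share unlimited secret randomness. The jammer sees the whole block of $Y_e$ before transmitting. The constraints $\sum_kX_k^2\le nP_1$ and $\sum_kJ_k^2\le nP_J$ hold surely, where $k$ denotes time. We show that *the capacity under the average error criterion is $\underline V$.* As in [7, 8], the converse uses linear attacks.

First let $0<R<\underline V$. By Section 4.1 and the concavity of $F_\theta$, there are $\theta$, $p$ and $\epsilon>0$ with $E[p]<P_1$ and $E[F_\theta(p)]-P_J/\theta>2(R+\epsilon)$. Draw a secret codebook with independent $\mathcal N(0,p(\omega_k))$ entries. The codeword violates the power constraint with vanishing probability, and in that event the encoder sends zero.

The decoder seeks the unique codeword with $\sum_k\imath_k>n(R+\epsilon)$, where $\imath_k$ is (7) for a minimizer of (10) at state $\omega_k$. A wrong codeword is independent of the output given the states, so $E[\exp\sum_k\imath_k]=1$ for it. By Markov's inequality, some wrong codeword passes with probability at most $e^{-n\epsilon}$.

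For the true codeword, sum (12) over $k$. The first two terms on the right average to $E[F_\theta(p)]$ by the law of large numbers, and the last is nonnegative. Given the states and all the jammer's observations and randomness, the $\Xi_k$ are independent with zero mean. Their variances satisfy $E[\Xi_k^2]\le E[\xi_k^2]\le1/t_k$. Thus $\sum_k\Delta_k\Xi_k$ has second moment at most $E[\sum_k(J_k-J_k^*)^2]/\theta=O(n)$. Since $\sum_kT_k^2/t_k\le nP_J/\theta$, the true codeword passes with probability tending to one, uniformly over jammers.

Now let $R>\underline V$. For each $\theta$, take $w$ attaining $W(\theta)$, and let $J^\theta$ be the linear jammer given by a minimizer of (14) at each state. For an input value $u$, let $\beta^\theta(u)=(b^2u^2+v-\sigma^2)/\gamma$ be its conditional power. Let $\delta^\theta(u)$ be the divergence of the output law $\mathcal N((a-b)u,v)$ from

$$(1-1/n)\,\mathcal N(0,\eta)+(1/n)\,\mathcal N(0,n\eta) \tag{30}$$

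Keep one component of (30) at a time, and use the constraint in (14). For $u^2\le nP_1$, this gives

$$2\delta^\theta+\beta^\theta/\theta\le\phi+u^2/w+O(1/n),\qquad 2\delta^\theta\le\phi+O(\log n)$$

Let $D_\theta$ and $B_\theta$ be the block averages of $\delta^\theta$ and $\beta^\theta$. Fix finitely many levels $\theta$. Since $\phi$ is integrable, with probability tending to one the states are such that every codeword satisfies $\max_k\delta_k^\theta=o(n)$ and

$$2D_\theta+B_\theta/\theta\le W(\theta)+o(1)\le2\underline V+P_J/\theta+o(1) \tag{31}$$

Choose $\theta_0$ with $\theta_0\sup W<P_J/2$, and a small $\epsilon<P_J/4$. Put $\theta_l=(1+\epsilon)^l\theta_0$ for $l\le m$, where $\theta_m\ge1/\epsilon$. Consider the following finite family of attacks. For a fixed $l<m$, the jammer chooses between $J^{\theta_l}$ and $J^{\theta_{l+1}}$ at each time by an independent coin, whose bias lies in a sufficiently fine finite grid containing $0$ and $1$. Let $D,B$ be the resulting block averages, and $\bar D,\bar B$ their means over the coins.

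Whenever (31) holds, some attack has $\bar B\le P_J-\epsilon$ and $\bar D\le\underline V+O(\epsilon)$. If $B_{\theta_m}\le P_J-\epsilon$, use $J^{\theta_m}$. Otherwise, since $B_{\theta_0}<P_J/2$ and the $B_{\theta_l}$ are bounded, some attack has $P_J-2\epsilon\le\bar B\le P_J-\epsilon$. For this attack, (31) gives

$$2\bar D\le2\underline V+\frac{P_J}{\theta_l}-\frac{\bar B}{\theta_{l+1}}+o(1)\le2\underline V+\frac{\epsilon(P_J+2)}{\theta_0}+o(1)$$

The variance of $D$ over the coins is $o(1)$, because the divergences are individually $o(n)$ and sum to $O(n)$. By Markov's inequality, $B\le P_J-\epsilon/2$ with probability at least $\epsilon/(2P_J)$. The family is finite. So for every code of large length, one fixed attack gives the event

$$A=\{D\le\underline V+O(\epsilon),\ B\le P_J-\epsilon/2\}$$

probability at least some $\alpha>0$ independent of $n$. This event does not involve the noises.

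Reveal the coins to the decoder, and condition on $A$. Given the states, coins and shared randomness, the message has entropy at least $nR-\log(1/\alpha)$. Its mutual information with the output is at most $n(\underline V+O(\epsilon))$, by comparison with the product of the laws (30). For small $\epsilon$, Fano's inequality bounds the conditional error probability away from zero.

Finally, given the input, states and coins, the $J_k$ are independent Gaussians with variances at most $\theta_m$, by (11). On $A$, their energy has mean $nB$ and variance $O(n)$. It exceeds $nP_J$ with vanishing probability, and the jammer stays silent when it would. Hence $R$ is not achievable, which completes the proof.

## 5 Summary and Conclusion

We found the max-min value of the correlated jamming game with CSI for any noise level, number of users and linear Gaussian eavesdropping channel. Under continuous fading, we also found the min-max value, an exact condition for a solution, and the number of users that must be allowed to transmit together. With complete information, the allocations and the condition are explicit. Under Rayleigh fading of the user and eavesdropping links the game has no solution, but the two values never differ by more than the sharp constant $1/(2e)$ nats.

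For a general eavesdropper, the allocations are given by finite-dimensional programs rather than closed forms. The coding theorem covers one user, and the multi-user capacity region is not determined here.
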